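\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}

\title{Comparison Theorems for LRU Caches\\ and the Zipf Monotonicity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Least-recently-used (LRU) replacement is the standard rule for managing a cache, and item popularities are usually modeled by a Zipf law with exponent $\alpha$. A basic question is whether more skewed popularities lead to fewer misses. When skewness is measured by majorization, the answer is known to be negative. Vanichpun and Makowski conjectured that, under independent requests, the miss probability nevertheless decreases with $\alpha$, for every cache size and every number of items. In this paper we prove the conjecture. We obtain it from a comparison theorem for any two popularity vectors in the likelihood ratio order, proved by an order-preserving coupling of the two stationary caches. The theorem extends beyond independent requests, to stationary request streams whose inter-request law has an increasing generalized failure rate. This class includes the gamma, Weibull, lognormal and Pareto laws. Conversely, we show that the comparison fails if the generalized failure rate ever drops by one, and we give renewal traffic for which raising the Zipf exponent increases the miss probability. Further applications concern move-to-front search costs and other replacement rules.

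\section{Introduction}

\subsection{Overview}

An LRU cache of size $M$ holds the $M$ most recently requested items from a catalog of $N$ items. In the classical \emph{independent reference model} (IRM), successive requests are independent, and each is for item $i$ with probability $p_i$. Measured popularities are often close to a Zipf law $p_i\propto i^{-\alpha}$ (see Breslau et al.\ \cite{Breslau}), and the exponent $\alpha$ is commonly used as a measure of how well a workload can be cached.

This use of $\alpha$ presupposes that the miss probability falls as $\alpha$ grows. That is not evident. A larger exponent moves requests to items that are usually cached, but it also makes the remaining items more likely to be evicted between requests. Indeed, there are popularity vectors that are more skewed than others in the sense of majorization and yet produce more misses. Having found such examples, Vanichpun \& Makowski \cite{VM04,MV05} conjectured that none occur within the Zipf family:

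\begin{quote}
\emph{Under the IRM, for all $1\le M<N$, the stationary LRU miss probability is a strictly decreasing function of $\alpha\in[0,\infty)$.}
\end{quote}

We prove this conjecture (Theorem \ref{thm:zipf}) as a case of a general comparison. We order popularity vectors by requiring the difference of their logarithms to lie in the cone of non-increasing sequences. For two ordered vectors, we construct the stationary caches on one probability space in such a way that the more skewed system differs from the other only by holding more popular items. This gives an exact inequality between the hit probabilities, for finite or infinite catalogs and for a large class of non-Poisson traffic. We also show that the traffic cannot be arbitrary.

Section \ref{sec:model} describes the model. Section \ref{sec:main} states the main results, and Section \ref{sec:examples} gives applications and counterexamples. The main proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists the questions that remain.

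\subsection{Related work}

For FIFO and random replacement, the miss probability under the IRM is monotone with respect to majorization (see van den Berg \& Towsley \cite{BT} and Vanichpun \& Makowski \cite{VM04}). Fill \& Holst \cite{FH} conjectured the same for LRU, in the equivalent language of move-to-front lists. Hildebrand \cite{Hildebrand} disproved this, and further counterexamples appear in \cite{VM04,MV05}. For Zipf laws, those two papers offer numerical evidence and a comparison for large, well separated exponents. The asymptotic results of Fagin \cite{Fagin}, Jelenkovi\'c \cite{Jelenkovic} and Jiang et al.\ \cite{JNT} describe large caches, but they do not decide monotonicity for a given $M$ and $N$.

The closest result is due to Long \cite{Long}. He proved that, under the IRM, the LRU hit probability increases strictly along every line segment that starts at the uniform vector, and he asked which other replacement rules have this property. For $N\ge3$ the Zipf family is not such a segment. Our comparison covers both kinds of path, and it also applies to other traffic and other rules. Remark \ref{rem:long} explains how the two arguments are related.

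Representing the stationary LRU order by independent exponential ages is classical (see \cite{FH}). Ranking units by independent variables divided by their weights is known in survey statistics as order sampling (see Ros\'en \cite{Rosen}). Request streams that are time-scaled copies of one process have been used by Martina et al.\ \cite{MGL} and Jiang et al.\ \cite{JNT} to study approximations for large caches.

\subsection{Notation and Terminology}

The catalog is $I=\{1,\dots,N\}$, where $2\le N\le\infty$; for $N=\infty$ this means all positive integers. The cache size is an integer $M$ with $1\le M<N$. A \textbf{popularity vector} is a sequence $p=(p_i)_{i\in I}$ of positive numbers with sum one, labeled so that $p_1\ge p_2\ge\cdots$.

For a distribution function $F$ on $(0,\infty)$, let $\Fb=1-F$. If $F$ has a density $f$, its \textbf{generalized failure rate} is
\[
g(x)=\frac{xf(x)}{\Fb(x)},\qquad\text{for $x>0$ such that }\Fb(x)>0 .
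\]
We call $F$ \textbf{IGFR} if $g$ is non-decreasing (see Lariviere \cite{Lariviere}). A change of time unit does not affect this property.

\section{LRU Caches with Stationary Requests}
\label{sec:model}

Let $\xi_i$, $i\in I$, be independent copies of a simple, stationary, almost surely non-empty point process on $\mathbb R$ with intensity one. Item $i$ is requested at the times $\{t/p_i: t\in\xi_i\}$, and hence at rate $p_i$. Successive intervals of $\xi_i$ need not be independent. When the $\xi_i$ are Poisson processes, the sequence of requested items follows the IRM.

Let $F$ be the law of the interval between successive points of $\xi_i$ under its Palm measure. We use two standard facts (see Chapter 1 of Baccelli \& Br\'emaud \cite{BB}). First, the distance $A_i$ from time $0$ back to the last point of $\xi_i$ has distribution function
\[
G(x)=\int_0^x\Fb(t)\,dt .
\]
Second, under the Palm measure of one stream, the other streams remain independent of it and keep their stationary laws.

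A request is a \textbf{hit} for LRU if fewer than $M$ other items have been requested since the previous request for the same item. Let $X$ have law $F$ and be independent of $(A_k)_{k\in I}$. By the two facts above, a typical request for item $i$ is a hit with probability
\begin{equation}\label{eq:itemhit}
H_{M,i}(p)=\PP\Big[\sum_{k\ne i}\one\{A_k/p_k<X/p_i\}<M\Big].
\end{equation}
The stationary \textbf{hit probability} is
\begin{equation}\label{eq:hit}
H_M(p)=\sum_{i\in I}p_iH_{M,i}(p),
\end{equation}
and the \textbf{miss probability} is $1-H_M(p)$. Our arguments need only the following structure, which also covers some rules other than LRU.

\begin{definition}\label{def:ranking}
A \textbf{ranking model} consists of a continuous distribution function $G$ on $(0,\infty)$ with $G(x)\le x$, and a Borel function $h\ge0$ with $\int h\,dG=1$. Let $A_i$, $i\in I$, be independent with law $G$, and let $X$ be independent of them with law $h\,dG$. The \textbf{list} $L(p)$ arranges the items in increasing order of $A_i/p_i$, and the \textbf{cache} $S_M(p)$ is the set of its first $M$ items. Hit probabilities are defined by \eqref{eq:itemhit} and \eqref{eq:hit}.
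\end{definition}

The list is almost surely well defined. Ties have probability zero, and for each $t$ only finitely many of the $A_i/p_i$ are below $t$, because $\sum_iG(p_it)\le t$. Since the law of $X$ has density $h$ with respect to the law of $A_i$,
\begin{equation}\label{eq:weighted}
H_{M,i}(p)=\E\big[h(A_i)\one\{i\in S_M(p)\}\big].
\end{equation}

Whenever $F$ has a density $f$, LRU is the ranking model with $dG=\Fb\,dx$ and $h=f/\Fb$. In that case $xh(x)=g(x)$. Under the IRM, $G$ is the unit exponential law and $h\equiv1$.

\section{Main Results}
\label{sec:main}

Section \ref{sec:order} defines the order on popularity vectors, and Section \ref{sec:comparison} states the comparison theorems. Section \ref{sec:consequences} derives their consequences for Zipf laws and search costs.

\subsection{An Order on Popularity Vectors}
\label{sec:order}

\begin{definition}
For popularity vectors $p$ and $q$ on $I$, we write $p\preccurlyeq q$ if
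\begin{equation}\label{eq:order}
\frac{p_i}{p_{i+1}}\le\frac{q_i}{q_{i+1}}\qquad\text{for every }1\le i<N .
\end{equation}
\end{definition}

Equivalently, $\log q-\log p$ belongs to the convex cone of non-increasing sequences. This is the likelihood ratio order (see Shaked \& Shanthikumar \cite{SS}), oriented so that the more skewed vector is the larger one. It implies that $q$ majorizes $p$.

\subsection{Comparison Theorems}
\label{sec:comparison}

Our first result compares the contents of the two caches.

\begin{theorem}\label{thm:coupling}
Consider a ranking model and popularity vectors $p\preccurlyeq q$. Construct $L(p)$ and $L(q)$ from the same variables $(A_i)_{i\in I}$. Then the following hold almost surely.
\begin{enumerate}
\item[(i)] If $i<j$ and $i$ precedes $j$ in $L(p)$, then $i$ precedes $j$ in $L(q)$.
\item[(ii)] For every $M$, if $i\in S_M(q)\setminus S_M(p)$ and $j\in S_M(p)\setminus S_M(q)$, then
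\begin{equation}\label{eq:exchange}
i<j,\qquad A_i>A_j,\qquad q_i/A_i>q_j/A_j .
\end{equation}
\end{enumerate}
Conversely, if the LRU lists for two popularity vectors $p$ and $q$ under the IRM have any coupling with property (i), then $p\preccurlyeq q$.
\end{theorem}

The proof is given in Section \ref{sec:proof1}. We now state the main theorem, which is proved in Section \ref{sec:proof2}.

\begin{theorem}\label{thm:main}
Consider a ranking model in which $xh(x)$ is non-decreasing on a set of $G$-measure one. If $p\preccurlyeq q$, then
\begin{equation}\label{eq:main}
H_M(p)\le H_M(q)\qquad\text{for every }1\le M<N .
\end{equation}
The inequality is strict if, in addition, $p\ne q$, $h\equiv1$, and $G$ has a positive density on $(0,\infty)$.

In particular, \eqref{eq:main} holds for LRU whenever the inter-request law is IGFR. Under the IRM it is strict unless $p=q$.
\end{theorem}

\begin{remark}\label{rem:long}
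The proof separates the effect of changing the cache from the effect of changing the request probabilities. The appendix of \cite{Long} makes an infinitesimal version of this separation for the IRM, by computing the Jacobian of the occupancy probabilities. It also proves the finite IRM case of Lemma \ref{lem:items}. The Jacobian is used there only in radial directions, but it would give a second route to the finite IRM case of \eqref{eq:main}. The coupling avoids that computation, and the last two inequalities in \eqref{eq:exchange} are what allow non-Poisson traffic.
\end{remark}

The next theorem, proved in Section \ref{sec:proof3}, limits how far the IGFR hypothesis can be relaxed.

\begin{theorem}\label{thm:necessary}
Suppose that $F$ has a continuous density and that $\Fb>0$ on $(0,\infty)$. If LRU with inter-request law $F$ satisfies \eqref{eq:main} for every finite $N$ and all $p\preccurlyeq q$, then
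\begin{equation}\label{eq:necessary}
g(y)-g(x)\le 1-\frac{\Fb(x)}{\Fb(y)}<1\qquad\text{for all }0<y<x .
\end{equation}
\end{theorem}

Thus the comparison always holds if $g$ never decreases, and it fails for some catalog and cache size if $g$ ever decreases by one.

\subsection{Monotonicity of Miss Probabilities and Search Costs}
\label{sec:consequences}

Let $p^\alpha$ be the Zipf vector, given by $p^\alpha_i=i^{-\alpha}/\sum_{k\in I}k^{-\alpha}$. It is defined for $\alpha\ge0$ if $N<\infty$, and for $\alpha>1$ if $N=\infty$. The following theorem contains the Vanichpun--Makowski conjecture.

\begin{theorem}\label{thm:zipf}
Let $1\le M<N\le\infty$. Under the IRM, the LRU miss probability $1-H_M(p^\alpha)$ is strictly decreasing in $\alpha$. For stationary requests with any IGFR inter-request law, it is non-increasing in $\alpha$.
\end{theorem}

\begin{proof}
The ratio $p^\alpha_i/p^\alpha_{i+1}=(1+1/i)^\alpha$ is strictly increasing in $\alpha$. Hence, for $\alpha<\beta$, we have $p^\alpha\preccurlyeq p^\beta$ and $p^\alpha\ne p^\beta$. Both claims now follow from Theorem \ref{thm:main}.
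\end{proof}

The LRU order of the whole catalog is the list maintained by the move-to-front rule. Let $D(p)$ be its stationary \textbf{search cost}, that is, the position at which a typical request finds its item.

\begin{theorem}\label{thm:search}
Suppose that the inter-request law is IGFR and that $p\preccurlyeq q$. Then
\[
\E[c(D(q))]\le\E[c(D(p))]
\]
for every non-decreasing function $c:I\to[0,\infty)$.
\end{theorem}

\begin{proof}
We have $\PP[D(p)>M]=1-H_M(p)$, so
\[
\E[c(D(p))]=c(1)+\sum_{1\le M<N}\big(c(M+1)-c(M)\big)\big(1-H_M(p)\big).
\]
Apply \eqref{eq:main} to each term.
\end{proof}

\section{Examples}
\label{sec:examples}

The first three examples vary the popularities, the traffic and the replacement rule in turn. The last two show how monotonicity can fail when requests come in bursts.

\begin{example}\label{ex:families}\textbf{Other popularity families.}
Condition \eqref{eq:order} involves only ratios of consecutive popularities. For the Zipf--Mandelbrot law $p_i\propto(i+b)^{-\alpha}$, the ratio is $(1+1/(i+b))^\alpha$. Under IGFR traffic, the miss probability is therefore non-increasing in $\alpha$ and non-decreasing in $b\ge0$. In the same way, it is non-increasing in $\alpha$ for $p_i\propto w_i^\alpha$, for any positive non-increasing weights $w_i$.

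Now let $N<\infty$, fix a non-uniform popularity vector $w$, and put $p_i(\theta)=(1-\theta)/N+\theta w_i$ for $0\le\theta\le1$. For $\theta>0$,
\[
\frac{p_i(\theta)}{p_{i+1}(\theta)}=1+\frac{w_i-w_{i+1}}{w_{i+1}+(1-\theta)/(N\theta)},
\]
which is non-decreasing in $\theta$, and at $\theta=0$ the ratio is one. So these segments are increasing for $\preccurlyeq$. Under the IRM, Theorem \ref{thm:main} gives the strict radial monotonicity of \cite{Long}. It also shows that uniform popularity is a worst case for LRU under all IGFR traffic.
\end{example}

\begin{example}\textbf{Non-Poisson traffic.}
The failure rate of $\log X$ at $z$ is $g(e^z)$. Hence $F$ is IGFR whenever $\log X$ has a log-concave density. This covers all gamma, Weibull and lognormal laws. The Pareto law $\Fb(x)=(1+x/b)^{-\kappa}$ with $\kappa>1$ has $g(x)=\kappa x/(b+x)$, so it is IGFR as well. Theorems \ref{thm:zipf} and \ref{thm:search} thus apply to nearly periodic requests and also to inter-request times with infinite variance.
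\end{example}

\begin{example}\textbf{Other replacement rules.}
Assume Poisson requests and fix an integer $K\ge1$. Consider the following rules.
\begin{enumerate}
\item[(a)] Keep the $M$ items whose $K$-th most recent requests are the latest. This is the LRU-$K$ ranking of O'Neil et al.\ \cite{ONeil}, with histories kept for all items and without compulsory admission.
\item[(b)] Move an item to the front of a list at every $K$-th request for that item, and keep the first $M$ items. Delayed rules of this kind were studied by Bitner \cite{Bitner}.
\end{enumerate}
In stationarity, both rules rank the items by $A_i/p_i$ with i.i.d.\ variables $A_i$. In (a), $G$ is the gamma law with shape $K$ and rate one. In (b), the counters are independent and uniform, so $G$ is the equal mixture of the gamma laws with shapes $1,\dots,K$ and rate one. In both cases $G$ has a positive density and $G(x)\le1-e^{-x}\le x$. Poisson arrivals see the stationary state, so \eqref{eq:weighted} holds with $h\equiv1$.

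By Theorem \ref{thm:main}, the hit probability of each rule increases strictly along the Zipf family and along the segments of Example \ref{ex:families}. For these two rules, this answers the radial question raised in \cite{Long}.
\end{example}

\begin{example}\textbf{Hyperexponential traffic.}
Up to a change of time unit, let
\[
\Fb(x)=0.99\,e^{-x}+0.01\,e^{-x/100}.
\]
Direct evaluation gives $g(2)>1.8$ and $g(15)<0.2$, which violates \eqref{eq:necessary}. By Theorem \ref{thm:necessary}, there are $M<N<\infty$ and $p\preccurlyeq q$ with $H_M(q)<H_M(p)$. This law has a decreasing failure rate, so that property cannot replace IGFR.
\end{example}

\begin{example}\textbf{A larger Zipf exponent can cause more misses.}
Take renewal streams whose intervals equal $1$ or $24$, each with probability $1/2$. We need not normalize the mean, since \eqref{eq:itemhit} is unchanged when $X$ and all the $A_k$ are multiplied by one constant. Then
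\[
G(x)=\frac{\min(x,1)+\min(x,24)}{25}.
\]
Let $N=10M$ and let $M\to\infty$. Given $X$, the count in \eqref{eq:itemhit} is a sum of independent indicators, so its variance is at most $N$.

First take $\alpha=0$. If $X=1$, the count is binomial with parameters $N-1$ and $2/25$, so it is below $M$ with probability tending to one. If $X=24$, the count is $N-1$. Hence $H_M(p^0)\to1/2$.

Now take $\alpha=1/2$ and $i=\lceil u^2N\rceil$, where $0<u<1$. Given $X$, the count divided by $N$ converges in probability to $\varphi(Xu)$, where
\[
\varphi(w)=\int_0^1G(w/\sqrt z)\,dz,\qquad\text{so that}\qquad
\varphi(w)=\frac{4w}{25}-\frac{w^2}{24}\quad\text{for }0\le w\le1 .
\]
We have $\varphi(4/5)=38/375>1/10$. The conditional hit probability therefore tends to zero when $(X,u)=(1,4/5)$ and when $(X,u)=(24,1/30)$. By Lemma \ref{lem:items}, the same holds uniformly over all larger $i$. The total popularity of the items $i\le u^2N$ tends to $u$, so
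\[
\limsup_{M\to\infty}H_M(p^{1/2})\le\frac12\Big(\frac45+\frac1{30}\Big)=\frac5{12}<\frac12 .
\]
For all large $M$, this cache misses more often at $\alpha=1/2$ than at $\alpha=0$.
\end{example}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:coupling}}
\label{sec:proof1}

We work on the event of probability one on which both lists are well defined. Let $i<j$. Multiplying the inequalities \eqref{eq:order} for the indices $i,\dots,j-1$ gives $p_i/p_j\le q_i/q_j$. If $i$ precedes $j$ in $L(p)$, then
\[
\frac{A_i}{A_j}<\frac{p_i}{p_j}\le\frac{q_i}{q_j},
\]
so $i$ precedes $j$ in $L(q)$. This proves (i).

For (ii), let $i\in S_M(q)\setminus S_M(p)$ and $j\in S_M(p)\setminus S_M(q)$. Then $j$ precedes $i$ in $L(p)$, and $i$ precedes $j$ in $L(q)$. That is,
\begin{equation}\label{eq:cross}
A_j/p_j<A_i/p_i\qquad\text{and}\qquad A_i/q_i<A_j/q_j .
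\end{equation}
By (i) this is impossible if $j<i$. Hence $i<j$, and so $p_i\ge p_j$. The first inequality in \eqref{eq:cross} now gives $A_i>A_j$, and the second gives $q_i/A_i>q_j/A_j$.

For the converse, note that under the IRM the variables $A_i/p_i$ are independent and exponential with rates $p_i$. So $i$ precedes $i+1$ in $L(p)$ with probability $p_i/(p_i+p_{i+1})$. A coupling with property (i) forces this to be at most $q_i/(q_i+q_{i+1})$, which is \eqref{eq:order}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof2}

We may assume that $p\ne q$. We will prove the two inequalities
\begin{equation}\label{eq:twosteps}
\sum_ip_iH_{M,i}(p)\;\le\;\sum_iq_iH_{M,i}(p)\;\le\;\sum_iq_iH_{M,i}(q).
\end{equation}
The first relies on the following lemma. Its proof uses only that the $A_k$ are i.i.d.\ and independent of $X$, so it applies to \eqref{eq:itemhit} for any law of $X$.

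\begin{lemma}\label{lem:items}
If $i<j$, then $H_{M,i}(p)\ge H_{M,j}(p)$. The same inequality holds conditionally on $X$.
\end{lemma}

\begin{proof}
Let $B$ have law $G$ and be independent of all other variables. Given $X$, the counts in \eqref{eq:itemhit} for items $i$ and $j$ have the same laws as
\begin{align*}
C_i&=\one\{B<Xp_j/p_i\}+\sum_{k\ne i,j}\one\{A_k<Xp_k/p_i\},\\
C_j&=\one\{B<Xp_i/p_j\}+\sum_{k\ne i,j}\one\{A_k<Xp_k/p_j\},
\end{align*}
respectively. Since $p_i\ge p_j$, each indicator in $C_i$ is at most the corresponding indicator in $C_j$. Hence $\{C_j<M\}\subseteq\{C_i<M\}$.
\end{proof}

\textbf{Step 1: changing the request probabilities.} The ratios $q_i/p_i$ are non-increasing. Since $p\ne q$ and both vectors sum to one, some of these ratios exceed one and some are less than one. So there is an $r\in I$ such that $q_i\ge p_i$ for $i\le r$ and $q_i<p_i$ for $i>r$. Using $\sum_i(q_i-p_i)=0$, we get
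\[
\sum_i(q_i-p_i)H_{M,i}(p)=\sum_i(q_i-p_i)\big(H_{M,i}(p)-H_{M,r}(p)\big).
\]
By Lemma \ref{lem:items}, every term on the right is non-negative. This proves the first inequality in \eqref{eq:twosteps}.

\medskip
\textbf{Step 2: changing the cache.} Use the coupling of Theorem \ref{thm:coupling}, and define
\[
\Delta=\sum_{i\in S_M(q)\setminus S_M(p)}q_ih(A_i)\;-\sum_{j\in S_M(p)\setminus S_M(q)}q_jh(A_j).
\]
This variable is integrable, because $\E\sum_iq_ih(A_i)=1$. By \eqref{eq:weighted},
\[
\sum_iq_iH_{M,i}(q)-\sum_iq_iH_{M,i}(p)=\E[\Delta].
\]
Both caches have $M$ elements, so the two sums in $\Delta$ have the same number of terms. Take any index $i$ from the first sum and any index $j$ from the second. By \eqref{eq:exchange} and the monotonicity of $xh(x)$, almost surely
\[
q_ih(A_i)=\frac{q_i}{A_i}\,A_ih(A_i)\;\ge\;\frac{q_j}{A_j}\,A_jh(A_j)=q_jh(A_j).
\]
Thus $\Delta\ge0$ almost surely. This proves the second inequality in \eqref{eq:twosteps}, and with it \eqref{eq:main}.

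\medskip
\textbf{Step 3: strictness.} Suppose that $h\equiv1$ and that $G$ has a positive density on $(0,\infty)$. It suffices to show that $\PP[\Delta>0]>0$. Since $p\ne q$, there are consecutive indices $i$ and $j=i+1$ with
\[
1\le p_i/p_j<q_i/q_j .
\]
In particular, $q_i>q_j$. The event
\[
E_1=\{1<A_j<2,\ \ p_i/p_j<A_i/A_j<q_i/q_j\}
\]
has positive probability. On $E_1$, item $j$ precedes $i$ in $L(p)$, and $i$ precedes $j$ in $L(q)$. Moreover, there are constants $0<a<b$ such that $A_i/p_i$, $A_j/p_j$, $A_i/q_i$ and $A_j/q_j$ all lie in $[a,b]$ on $E_1$.

Since $M<N$, we can choose a set $J\subseteq I\setminus\{i,j\}$ with $M-1$ elements. Let $E_2$ be the event that
\[
A_k<a\min(p_k,q_k)\ \text{ for }k\in J,\qquad
A_k>b\max(p_k,q_k)\ \text{ for }k\notin J\cup\{i,j\}.
\]
This event is independent of $E_1$, and its probability is a product of positive factors. The product is positive even when $N=\infty$, because $\sum_kG(b\max(p_k,q_k))\le2b$. On $E_1\cap E_2$ we have $S_M(p)=J\cup\{j\}$ and $S_M(q)=J\cup\{i\}$, so $\Delta=q_i-q_j>0$.

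The statements about LRU follow from the identifications at the end of Section \ref{sec:model}. \qed

\subsection{Proof of Theorem \ref{thm:necessary}}
\label{sec:proof3}

We use large catalogs with two popularity classes. The limit we need is of the type found in \cite{Fagin,JNT}, and we derive it directly. Under the hypotheses, $G$ is strictly increasing and continuously differentiable, with $G'=\Fb$.

Fix $\theta\in(0,1)$. For $x>y>0$, let $p^N(x,y)$ be the popularity vector proportional to the weight $x$ on the first $\lfloor\theta N\rfloor$ items and to the weight $y$ on the others.

\begin{lemma}\label{lem:limit}
Let $c=\theta G(x)+(1-\theta)G(y)$ and $M_N=\lfloor cN\rfloor$. Then
\[
\lim_{N\to\infty}\Big(1-H_{M_N}\big(p^N(x,y)\big)\Big)=\Phi(x,y):=\frac{\theta x\Fb(x)+(1-\theta)y\Fb(y)}{\theta x+(1-\theta)y}.
\]
\end{lemma}

\begin{proof}
Consider an item of weight $w\in\{x,y\}$. Given $X$, the count in \eqref{eq:itemhit} is a sum of two independent binomial variables. After division by $N$, it converges in probability to
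\[
\theta G(Xx/w)+(1-\theta)G(Xy/w).
\]
This limit is less than $c$ if $X<w$ and greater than $c$ if $X>w$. Since $\PP[X=w]=0$, dominated convergence shows that the miss probability of the item tends to $\Fb(w)$. The total popularities of the two classes converge to limits proportional to $\theta x$ and $(1-\theta)y$, and the formula follows.
\end{proof}

For small $s\ge0$, define
\[
x_s=G^{-1}\Big(G(x)+\frac s\theta\Big),\qquad y_s=G^{-1}\Big(G(y)-\frac s{1-\theta}\Big).
\]
The pair $(x_s,y_s)$ has the same value of $c$ as $(x,y)$, and hence the same cache sizes $M_N$. Since $0<c<1$, we have $1\le M_N<N$ for large $N$. Also $x_s/y_s\ge x/y$, so $p^N(x,y)\preccurlyeq p^N(x_s,y_s)$. The assumed inequality \eqref{eq:main} and Lemma \ref{lem:limit} give
\[
\Phi(x_s,y_s)\le\Phi(x,y).
\]

We now differentiate at $s=0$, where
\[
\frac{dx_s}{ds}=\frac1{\theta\Fb(x)},\qquad\frac{dy_s}{ds}=-\frac1{(1-\theta)\Fb(y)} .
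\]
The derivative of $t\Fb(t)$ is $\Fb(t)(1-g(t))$. So the numerator of $\Phi(x_s,y_s)$ has derivative $g(y)-g(x)$, and its denominator has derivative $1/\Fb(x)-1/\Fb(y)$. The derivative of the quotient is non-positive, which means that
\[
g(y)-g(x)\le\Phi(x,y)\Big(\frac1{\Fb(x)}-\frac1{\Fb(y)}\Big).
\]
This holds for every $\theta\in(0,1)$. As $\theta\to1$ we have $\Phi(x,y)\to\Fb(x)$, and \eqref{eq:necessary} follows. \qed

\section{Conclusion}
\label{sec:conclusion}

We have shown that the LRU hit probability is monotone in the likelihood ratio order on popularity vectors, although it is not monotone under majorization. This proves the Vanichpun--Makowski conjecture for LRU, for every cache size and catalog size. The monotonicity extends to stationary traffic with IGFR inter-request times, and it can fail for other renewal traffic, even within the Zipf family.

Two questions are not settled here. The first is to close the gap between the IGFR condition and the necessary condition \eqref{eq:necessary}. The second is Zipf monotonicity for the transposition (CLIMB) rule, where Theorem \ref{thm:coupling} has no analogue. With three items, that rule gives the list $(i,j,k)$ stationary weight $p_i^2p_j$. Writing $x=p_2/p_1$ and $y=p_3/p_2$, the odds against item $1$ being first are
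\[
\frac{x(1+y^2)}{1+y}+x^2y .
\]
For $x=1/10$, these odds increase when $y$ falls from $1/2$ to $1/10$, although the popularity vector becomes larger for $\preccurlyeq$. A proof for that rule would therefore need a different comparison.

\end{document}
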